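\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Wilf classes of Fishburn permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We count the Fishburn permutations that avoid any one of the patterns
  $2413$, $2431$, $3241$, $3214$, $4132$ and $4213$. The first three
  patterns share a generating function, as do the last three, and both
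  series are roots of explicit cubic equations. This proves two
  conjectures of Gil and Weiner and completes the Wilf classification of
  patterns of length four on Fishburn permutations. We also determine
  the asymptotic behaviour of the two counting sequences.
\end{abstract}

\section{Introduction}

The Fishburn numbers
$$
1,\ 1,\ 2,\ 5,\ 15,\ 53,\ 217,\ 1014,\ 5335,\ \dots
$$
count unlabeled interval orders, ascent sequences and Stoimenow's chord
diagrams~\cite{BMCDK,Z}. Bousquet-M\'elou, Claesson, Dukes and
Kitaev~\cite{BMCDK} showed that they also count the permutations in
which no entry $a$ is directly followed by a larger entry and later by
$a-1$. These are the \emph{Fishburn permutations}. We write
$\F_n(\sigma)$ for the set of those of length $n$ that avoid a classical
pattern $\sigma$, and we call $\sigma$ and $\tau$ \emph{Wilf equivalent}
if $|\F_n(\sigma)|=|\F_n(\tau)|$ for every $n$. Reverse, complement and
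inverse do not preserve Fishburn permutations, so the usual trivial
equivalences are not available.

Pattern avoidance in this setting was first studied by Gil and
Weiner~\cite{GW}. They settled the patterns of length three, proved that
eight patterns of length four give the Catalan numbers, and found by
computation that ten others are each alone in their class. For the
remaining six patterns they made the following conjectures.

\begin{itemize}
\item \emph{The first conjecture}. The patterns $2413$, $2431$ and
  $3241$ are Wilf equivalent.
\item \emph{The second conjecture}. The patterns $3214$, $4132$ and
  $4213$ are Wilf equivalent.
\end{itemize}

The subject has since developed in several directions. Egge~\cite{E}
proved another conjecture from~\cite{GW}, which relates $\F_n(3412)$ to
ascent sequences, and enumerated classes defined by more than one
pattern. Du and Zhang~\cite{DZ} proved two conjectures of Egge on such
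classes. Cerbai and Claesson~\cite{CC} showed how to translate any
pattern into a set of patterns on modified ascent sequences. To our
knowledge, however, the two conjectures above have remained open, and
none of the six counting sequences has been determined.

We prove both conjectures by finding all six generating functions. The
tools are generating trees~\cite{W} and the quadratic
method~\cite{Br,BMJ}. For unrestricted permutations, the closest
precedents are Stankova's isomorphism between the generating trees for
$4132$ and $3142$~\cite{St}, and B\'ona's algebraic generating function
for their Wilf class~\cite{Bo}. In our setting it matters whether one
grows a permutation or its inverse. With the right choice, each tree
has labels that are words, and a factorization of these words leads to
a quadratic equation with one catalytic variable.

In Section~\ref{sec:prelim} we describe the insertion of a new maximum
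in a Fishburn permutation and in the inverse of one.

In Section~\ref{sec:2413} we show that $2413$ and $2431$ give isomorphic
trees, and we count their nodes. In Section~\ref{sec:3241} we obtain
the same series from a different tree for $3241$. This proves the first
conjecture (Theorem~\ref{thm:first}).

In Section~\ref{sec:4132} we introduce a quartic polynomial that
controls both $4132$ and $4213$. In Section~\ref{sec:3214} we meet it
again for $3214$, which proves the second conjecture
(Theorem~\ref{thm:second}).

In Section~\ref{sec:growth} we conclude that there are exactly $13$ Wilf
classes of patterns of length four. We also show that the two sequences
have growth rates $32/5$ and $2+2\sqrt3\cos(\pi/18)$.
Section~\ref{sec:final} contains some open problems.

\section{Fishburn permutations and their inverses}\label{sec:prelim}

Let $\pi=\pi_1\dots\pi_n$ be a permutation. The entry $\pi_i$ is an
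\emph{ascent bottom} if $\pi_i<\pi_{i+1}$, and a \emph{descent bottom}
if $\pi_{i-1}>\pi_i$. Let $\F$ be the set of Fishburn permutations and
let $\G$ be the set of their inverses. Thus
\begin{align*}
  \pi\in\F&\iff\text{every ascent bottom $a>1$ has $a-1$ to its left},\\
  \pi\in\G&\iff\text{every descent bottom $a$ has $a+1$ to its left}.
\end{align*}
Write $\F(\sigma)$ and $\G(\sigma)$ for the subsets avoiding $\sigma$,
and let
$$
F_\sigma=\sum_{n\ge0}|\F_n(\sigma)|z^n.
$$
Inversion maps $\F(\sigma)$ onto $\G(\sigma^{-1})$. The sets that we
shall actually count are the following:
$$
\begin{array}{c|cccccc}
  \sigma&2413&2431&3241&4132&4213&3214\\ \hline
  \text{set}&\F(2413)&\G(4132)&\G(4213)&\F(4132)&\F(4213)&\G(3214)
\end{array}
$$

A \emph{site} of $\pi$ is one of the $n+1$ gaps before, between or after
its entries. A site between two entries is an \emph{ascent} or a
\emph{descent} according to their order. Inserting $n+1$ at a site $s$
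replaces $s$ with two sites, $s^-$ directly before $n+1$ and $s^+$
directly after it. We identify the other sites with those of $\pi$. The
insertion is \emph{forward} if $s$ is to the right of $n$, and
\emph{backward} otherwise. A site of $\pi\in\F$ (respectively,
$\pi\in\G$) is \emph{admissible} if the result of the insertion lies in
$\F$ (respectively, $\G$).

The first of the next two lemmas is known; see \cite{BMCDK} and
\cite[Lemma~3.1]{E}.

\begin{lemma}\label{lem:F}
  The set $\F$ is closed under deleting the maximum, and each
  inadmissible site is a descent. After an insertion at an admissible
  site $s$, the site $s^-$ is admissible, and $s^+$ is admissible if and
  only if the insertion is forward. All other sites keep their status.
\end{lemma}
\begin{proof}
  Deleting the maximum creates no new ascent bottom, which gives
  closure. Inserting a maximum can only turn the preceding entry into an
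  ascent bottom. So a site is inadmissible if and only if it directly
  follows an entry $a$ that has $a-1$ to its right. The remaining claims
  follow from this description.
\end{proof}

\begin{lemma}\label{lem:G}
  The set $\G$ is closed under deleting the maximum, and each
  inadmissible site is an ascent or the initial site. After inserting
  $n+1$ at an admissible site $s$, both $s^-$ and $s^+$ are admissible.
  If the insertion is forward, the site directly before $n$ becomes
  inadmissible. All other sites keep their status.
\end{lemma}
\begin{proof}
  Deleting the maximum creates no new descent bottom. Inserting a
  maximum can only turn the following entry into a descent bottom. So a
  site of $\pi\in\G$ is inadmissible if and only if it directly precedes
  an entry $a$ of $\pi$ that has $a+1$ to its right. The claims follow
  as before.
\end{proof}

\begin{definition}
  Let $\pi$ belong to $\F(\sigma)$ or $\G(\sigma)$. A site of $\pi$ is
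  \emph{free} if inserting a new maximum there creates no occurrence of
  $\sigma$. It is \emph{open} if it is both free and admissible.
\end{definition}

The nonempty members of $\F(\sigma)$, or of $\G(\sigma)$, form a
\emph{generating tree}. Its root is the permutation $1$, and each node
has one child for each open site. We will label the nodes so that the
label of a node determines those of its children. For a label $\lambda$,
let $\Phi(\lambda)$ count the descendants of a node with this label,
including the node itself, with $z$ marking the distance. These series
form the unique solution of the system
\begin{equation}\label{eq:desc}
  \Phi(\lambda)=1+z\sum_{\lambda'\text{ child of }\lambda}\Phi(\lambda').
\end{equation}
When the pattern $\sigma$ is fixed we write
$$
f=F_\sigma,\qquad e=\Phi(\text{root}),\qquad\text{so that}\quad f=1+ze.
$$
Throughout the paper, $y=1-z$.

We need the following form of the quadratic method~\cite{Br,BMJ}.

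\begin{lemma}\label{lem:quad}
  Let $P(X,u)$ be a polynomial with coefficients in $\Q[[z]]$. Let
  $Y\in\Q[u][[z]]$ and $u_0=1$, or let $Y\in\Q[[z,u]]$ and $u_0=0$.
  Suppose that $P(Y,u)=0$ and that $P_X(Y,u)|_{z=0}$ has a simple zero
  at $u_0$. Then there is $U\in u_0+z\Q[[z]]$ such that
  $$
  P=P_X=P_u=0\quad\text{at the point }\bigl(Y(U),U\bigr).
  $$
  If $P$ is quadratic in one of its two variables, then its discriminant
  in that variable has a multiple root as a polynomial in the other.
\end{lemma}
\begin{proof}
  Hensel's lemma gives $U$ with $P_X(Y(U),U)=0$. Differentiating
  $P(Y,u)=0$ in $u$ shows that $P_u$ vanishes at the same point. If $P$
  is quadratic in $X$ with leading coefficient $a$, its discriminant is
  $P_X^2-4aP$. This vanishes at the point together with its derivative
  in $u$. The other case is symmetric.
\end{proof}

\section{The patterns 2413 and 2431}\label{sec:2413}

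Consider words on the letters $\sS$ and $\sL$. Starting from $\sS\sL$,
give a word one child for each of its letters, according to the rule
\begin{equation}\label{eq:rule1}
  w\,\underline{\sS}\,w'\longrightarrow w\,\sS\,\sL^{|w'|},
  \qquad
  w\,\underline{\sL}\,w'\longrightarrow w\,\sS\,\sL,
\end{equation}
where the chosen letter is underlined.

\begin{lemma}\label{lem:2413}
  The generating tree of $\F(2413)$ is described by~\eqref{eq:rule1}.
\end{lemma}
\begin{proof}
  For sites $s\le t$, say that $s$ is a \emph{cut} for $t$ if every entry
  before $s$ is smaller than every entry between $s$ and $t$. Insert
  $n+1$ at a free site $t$. Another site stops being free exactly when
  inserting $n+2$ there would create a $2413$ that also uses $n+1$,
  necessarily as its $3$. Hence the sites that lose their freedom are
  the sites before $t$ that are not cuts for $t$. Both $t^-$ and $t^+$
  are free.

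  Let $s_0<\dots<s_p$ be the open sites to the left of $n$. Here $s_0$ is
  the initial site and $s_p$ directly precedes $n$. Being free, each
  $s_i$ is a cut for $s_p$, and hence for $s_j$ whenever $j\ge i$. A site
  to the right of $n$ is not a cut for any later site. For an open site
  $t$ to the right of $n$, let $i(t)$ be the largest $i$ such that $s_i$
  is a cut for $t$. Then $s_j$ is a cut for $t$ if and only if
  $j\le i(t)$. Moreover, $i(t)$ weakly decreases as $t$ moves to the
  right. Label the permutation by
  $$
  \sS\sL^{\ell_0}\,\sS\sL^{\ell_1}\cdots\sS\sL^{\ell_p},
  \qquad \ell_i=|\{t:i(t)=i\}|.
  $$
  The letters $\sS$ stand for $s_0,\dots,s_p$. The letters $\sL$ stand
  for the other open sites, taken from right to left. The root has label
  $\sS\sL$.

  Note that inserting a maximum between two sites does not affect
  whether the first is a cut for the second. Insertion at $s_i$ is
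  backward, so $s_i^+$ is inadmissible. The open sites to the left of
  $n+1$ are $s_0,\dots,s_{i-1},s_i^-$, and all later open sites remain
  open. The site $s_i^-$ is a cut for those represented after the
  chosen $\sS$, and for no other site represented by an $\sL$. This is
  the first rule.

  Insertion at a site $t$ to the right of $n$ is forward. The open sites
  to the left of $n+1$ are $s_0,\dots,s_{i(t)},t^-$. Those to its right
  are $t^+$ and the old open sites after $t$, which are represented by
  the letters $\sL$ before the chosen one. Among these, $t^-$ is a cut
  only for $t^+$. This is the second rule.
\end{proof}

\begin{example}
  The permutation $132$ has label $\sS\sS\sL$; the site after $3$ is
  inadmissible. Its children $4132$, $1432$ and $1324$ have labels
  $\sS\sL\sL$, $\sS\sS\sL$ and $\sS\sS\sS\sL$.
\end{example}

Next let $\pi$ avoid $4132$, and let $\gamma$ be its longest suffix
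avoiding $132$. The free sites are the sites of $\gamma$, including its
two ends. Note that $\gamma$ contains $n$. Call a site a \emph{break}
if it directly follows a right-to-left maximum. The first break is the
site after $n$, and each break is a descent or the final site.

\begin{lemma}\label{lem:breaks}
  Insert $n+1$ at a free site $s$. The breaks of the new permutation are
  $s^+$ and the old breaks after $s$. If $s$ is a break, no site loses
  its freedom. Otherwise, the new suffix $\gamma$ begins with $n+1$.
\end{lemma}
\begin{proof}
  The first claim is clear. Any new $132$ has $n+1$ as its $3$. If $s$ is
  a break, all entries of $\gamma$ before $s$ exceed all entries after
  $s$, because $\gamma$ avoids $132$. So no $132$ is created in $\gamma$.
  Suppose that $s$ is not a break. If it is the first site of $\gamma$,
  the claim is immediate. Otherwise the entry before $s$ forms a $132$
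  with $n+1$ and a later entry.
\end{proof}

\begin{lemma}\label{lem:2431}
  The generating tree of $\G(4132)$ is described by~\eqref{eq:rule1}.
\end{lemma}
\begin{proof}
  List the open sites from right to left, writing $\sS$ for a break and
  $\sL$ otherwise. The root has label $\sS\sL$, and all breaks are open
  by Lemma~\ref{lem:G}. Insertion at an $\sL$ removes the open sites to
  its left and replaces it with $\sS\sL$. Insertion at an $\sS$ is
  forward, and it turns all open sites to its left into letters $\sL$.
  Their number is unchanged, since $s^-$ is gained and the site before
  $n$ is lost.
\end{proof}

Let $\theta\in z\Q[[z]]$ be the unique series such that
\begin{equation}\label{eq:theta}
  z=\frac{\theta(1+\theta-\theta^2)}{(1+2\theta)^2}.
\end{equation}

\begin{proposition}\label{prop:2413}
  We have $F_{2413}=F_{2431}=1+\theta-\theta^2$.
\end{proposition}
\begin{proof}
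  Let $E(u)$ count the nodes of the tree~\eqref{eq:rule1}, with $z$
  marking depth and $u$ marking the length of the label. Thus $E(1)=e$.
  Write a label as $\sS\sL^\ell w'$, where $w'$ is empty or begins with
  $\sS$, and call $\sS\sL^\ell$ its \emph{initial block}. A node with
  $w'$ empty is the root, or arises by choosing the first $\sS$ of an
  arbitrary node. These nodes are therefore counted by $B=u^2+zE$.

  If $w'$ is not empty, consider the last step from the root at which a
  letter of the initial block was chosen. That letter was an $\sL$, and
  the step produced $w'=\sS\sL$. From then on $w'$ evolves by
  \eqref{eq:rule1} and the initial block is fixed. Let $C(u)$ count the
  nodes obtained by choosing an $\sL$ of the initial block, with $u$
  marking the length of the new initial block. Then $E=B+CE$.

  The series counting all nodes by the length of the initial block is
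  $B+eC$, and its value at $u=1$ is $e$. A block of length $m$ gives
  rise to blocks of lengths $1,\dots,m-1$. Hence
  $$
  (u-1)C=z(B+eC-ue).
  $$
  Eliminating $B$ and $C$, and putting $Y=zE$, we obtain
  $$
  z(Y+u^2)(Y+u-f)=f(u-1)Y.
  $$
  Lemma~\ref{lem:quad} applies with $u_0=1$. Evaluate at $u=U$, and put
  $\alpha=Y+U^2$, $\beta=Y+U-f$ and $\kappa=f/z$. The three equations
  become
  $$
  \alpha\beta=\kappa(U-1)Y,\qquad
  \alpha+\beta=\kappa(U-1),\qquad
  \alpha+2U\beta=\kappa Y.
  $$
  The first two give $(\alpha-Y)(\beta-Y)=Y^2$. So, with
  $t=Y/U\in z\Q[[z]]$, we have $f=U-t^2$, $\alpha=U(U+t)$ and
  $\beta=t(U+t)$. The last two equations now read
  $$
  (U+t)^2=\kappa(U-1),\qquad (U+t)(1+2t)=\kappa t.
  $$
  Eliminating $\kappa$ gives $(1+t)(U-1-t)=0$, so $U=1+t$. Thus
  $f=1+t-t^2$ and $f/z=(1+2t)^2/t$. This shows that $t=\theta$.
\end{proof}

\section{The pattern 3241}\label{sec:3241}

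Let $\pi$ avoid $4213$, and now let $\gamma$ be its longest suffix
avoiding $213$. Again the free sites are the sites of $\gamma$. Assign
the letter $\sD$ to the final site and to the descents inside $\gamma$.
Assign $\sA$ to the first site of $\gamma$ and to the ascents inside
$\gamma$. The suffix $\gamma$ contains $n$, and its entries before $n$
increase. So the first $\sD$ is the site after $n$.

\begin{lemma}\label{lem:4213}
  Inserting $n+1$ at a free site $s$ replaces its letter with $\sA\sD$.
  If there is no $\sD$ before $s$, nothing else changes. Otherwise the
  last $\sD$ before $s$ becomes the first site of $\gamma$, and hence an
  $\sA$, and the sites before it stop being free.
\end{lemma}
\begin{proof}
  Any new $213$ has $n+1$ as its $3$. A suffix contains such an
  occurrence if and only if its entries before $n+1$ are not increasing.
\end{proof}

In $\G(4213)$ every $\sD$ is open, by Lemma~\ref{lem:G}. If the open
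sites, read from left to right, spell
$\sA^{r_1}\sD\cdots\sA^{r_k}\sD$, we assign the label $(r_1,\dots,r_k)$.
Here $r_1\ge1$, and the root has label $(1)$. By Lemmas~\ref{lem:G}
and~\ref{lem:4213}, the children are
$$
\begin{array}{ll}
  (j,\,r_1-j,\,r_2,\dots,r_k), & 1\le j\le r_1;\\
  (r_1,\,r_2,\dots,r_k); &\\
  (j+1,\,r_i-j,\,r_{i+1},\dots,r_k), & 2\le i\le k,\quad 1\le j\le r_i;\\
  (r_i+2,\,r_{i+1},\dots,r_k), & 2\le i\le k.
\end{array}
$$
The four lines correspond to the $j$-th $\sA$ of the first block, the
first $\sD$, the $j$-th $\sA$ of the $i$-th block, and the $i$-th
$\sD$. In the second line the new site $s^-$ makes up for the site
before $n$, which becomes inadmissible.

\begin{lemma}\label{lem:product}
  Define series $T(r)$, for $r\ge1$, and $h(r)$, for $r\ge0$, by
  \begin{align*}
    T(r)&=1+z\sum_{j=1}^rT(j)h(r-j)+zT(r),\\
    h(r)&=1+z\sum_{j=1}^rT(j+1)h(r-j)+zT(r+2).
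  \end{align*}
  Then $\Phi(r_1,\dots,r_k)=T(r_1)h(r_2)\cdots h(r_k)$.
\end{lemma}
\begin{proof}
  The equations determine the series one power of $z$ at a time. It
  suffices to check that the product satisfies~\eqref{eq:desc}. Put
  $\Pi_i=h(r_i)\cdots h(r_k)$, with $\Pi_{k+1}=1$. The children from the
  first block contribute $(T(r_1)-1)\Pi_2$ to the right-hand side. Those
  from the $i$-th block, $i\ge2$, contribute
  $(h(r_i)-1)\Pi_{i+1}=\Pi_i-\Pi_{i+1}$. Together with the term $1$,
  these add up to $T(r_1)\Pi_2$.
\end{proof}

\begin{proposition}\label{prop:3241}
  We have $F_{3241}=1+\theta-\theta^2$.
\end{proposition}
\begin{proof}
  Let $Y=z\sum_{r\ge1}T(r)u^{r-1}$ and $H=\sum_{r\ge0}h(r)u^r$. Since
  $e=T(1)$, we have $Y(0)=f-1$. With $Z=Y-f+1$, the recurrences give
  $$
  \frac{yY}{z}=\frac1{1-u}+YH,\qquad H=\frac1{1-u}+ZH+\frac Zu.
  $$
  The second equation says that $(1+uH)(f-Y)=1/(1-u)$. Substituting in
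  the first, we find
  $$
  (f-Y)(gY-zu)=zY,\qquad\text{where } g(u)=(1-u)(z+yu).
  $$
  Lemma~\ref{lem:quad} applies with $u_0=0$. Evaluate at $u=U$ and put
  $v=Y/(f-Y)=z+O(z^2)$. The three equations become
  $$
  gY-zU=zv,\qquad (f-Y)g=z(1+v),\qquad g'Y=z,
  $$
  where $g'=dg/du$. The second gives $gY=zv(1+v)$. Hence $U=v^2$ by the
  first, and $g=v(1+v)g'$ by the third. After division by $1+v$, the
  last relation is
  $$
  (1-v)(z+yv^2)=v(1-2z-2yv^2),\qquad\text{that is,}\qquad
  z=\frac{v(1-v-v^2)}{(1-v)(1+v)^2}.
  $$
  It follows that $g(U)=v(1-v)$ and
  $$
  f=(f-Y)(1+v)=\frac{z(1+v)^2}{g(U)}=\frac{1-v-v^2}{(1-v)^2}.
  $$
  The formula for $z$ is~\eqref{eq:theta} with $\theta=v/(1-v)$, and then
  $f=1+\theta-\theta^2$.
\end{proof}

We can now settle the first conjecture.

\begin{theorem}\label{thm:first}
  The patterns $2413$, $2431$ and $3241$ are Wilf equivalent on Fishburn
  permutations. Their generating function
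  $$
  f=1+z+2z^2+5z^3+15z^4+52z^5+201z^6+842z^7+3745z^8+\cdots
  $$
  satisfies
  $$
  f^3+(16z^2-12z-1)f^2+(11z-8z^2)f+z^2=0.
  $$
  For $n\ge1$, the coefficient of $z^n$ in $f$ is
  $$
  \frac1n\,[t^{n-1}]\,\frac{(1-2t)(1+2t)^{2n}}{(1+t-t^2)^n}.
  $$
\end{theorem}
\begin{proof}
  Combine Propositions~\ref{prop:2413} and~\ref{prop:3241}. Since
  $\theta^2=1+\theta-f$, Equation~\eqref{eq:theta} gives
  $\theta(f-8z)=z(5-4f)$. Substituting in $(1-2\theta)^2=5-4f$ yields the
  cubic. The last formula is Lagrange inversion.
\end{proof}

\section{The patterns 4132 and 4213}\label{sec:4132}

From now on we use the polynomials
$$
c=1-z+z^2,\qquad b=1+3z-6z^2+z^3.
$$
For $f\in1+z\Q[[z]]$, define the quartic
\begin{equation}\label{eq:quartic}
  \Delta_f(x)=\bigl(fx(c-x)-yz\bigr)^2-4yz^2fx(x-z).
\end{equation}

\begin{lemma}\label{lem:quartic}
  If $\Delta_f$ has a multiple root, then
  \begin{equation}\label{eq:cubic}
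    c^3f^3=(bf-4yz)^2.
  \end{equation}
  This equation has exactly one solution in $1+z\Q[[z]]$.
\end{lemma}
\begin{proof}
  We use Ferrari's resolvent. For a parameter $\xi$ we have
  \begin{multline*}
    \Delta_f(x)=\bigl(fx(c-x)-yz+2yz\xi\bigr)^2\\
    -4yz\bigl(f(z-\xi)x^2+f(c\xi-z^2)x+yz\xi(\xi-1)\bigr).
  \end{multline*}
  The discriminant of the last quadratic in $x$ is $f$ times
  $$
  4yz\,\xi(\xi-1)(\xi-z)+f(c\xi-z^2)^2.
  $$
  Up to an affine change of variable, this is the resolvent cubic of
  $\Delta_f$. It has a multiple root whenever $\Delta_f$ does. Expanding
  its discriminant in $\xi$ gives
  $$
  16y^4z^4\bigl((bf-4yz)^2-c^3f^3\bigr),
  $$
  and \eqref{eq:cubic} follows. At $z=0$ this equation is $f^2(f-1)=0$.
  The root $1$ is simple, so it lifts uniquely.
\end{proof}

To prove the second conjecture it is thus enough to find a multiple root
of $\Delta_f$ for each of the three patterns.

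\subsection*{The pattern 4132}

Let $\pi\in\F(4132)$, and let $\gamma$ and the breaks be as in
Lemma~\ref{lem:breaks}. The first site of $\gamma$ is always open:
after an insertion at $s$ it is either unchanged or equal to $s^-$. List
the \emph{other} open sites from right to left, writing $\sS$ for a
break and $\sL$ otherwise. The resulting word $w$ begins with $\sS$. Add
the sign $+$ if the site after $n$ is open, and the sign $-$ if it is
not. The root has label $(\sS,+)$.

If the sign is $+$, the letters to the left of $n$ are the letters $\sL$
after the last $\sS$ of $w$. If the sign is $-$, then $n$ was inserted
backward, at a site that was not a break. In that case $\gamma$ begins
with $n$, and all letters of $w$ are to the right of $n$.
Lemmas~\ref{lem:F} and~\ref{lem:breaks} now give the children:
\begin{itemize}
\item the first site of $\gamma$ gives $(w,-)$;
\item the letter in $w=w_1\underline{\sS}w_2$ gives
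  $(w_1\sS\sL^{|w_2|+1},+)$;
\item the letter in $w=w_1\underline{\sL}w_2$ gives $(w_1,-)$ if the
  sign is $+$ and $w_2$ contains no $\sS$, and gives $(w_1\sS,+)$
  otherwise.
\end{itemize}

\begin{proposition}\label{prop:4132}
  If $f=F_{4132}$, then $\Delta_f$ has a multiple root.
\end{proposition}
\begin{proof}
  Let $E(u)$ count the nodes by depth and by $|w|$. Write
  $w=\sS\sL^\ell w'$, where $w'$ is empty or begins with $\sS$. Let $E_+$
  and $E_-$ count the nodes with $w'$ empty and the given sign. Let $C$
  count the nodes obtained by a forward insertion at an $\sL$ of the
  initial block. In these three series $u$ marks $\ell$.

  As in Proposition~\ref{prop:2413}, a node with $w'$ nonempty comes
  from a node counted by $C$, after which $w'$ and the sign evolve as
  from the root. Define
  $$
  \partial R=\frac{R(u)-R(1)}{u-1},\qquad\text{so that}\quad
  \partial u^\ell=1+u+\dots+u^{\ell-1}.
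  $$
  The rules give
  \begin{alignat*}{2}
    E&=u(E_++E_-+CE),&\qquad E_+&=1+zE,\\
    E_-&=z(E_++E_-)+z\,\partial E_+,&\qquad C&=z\,\partial(E_-+eC).
  \end{alignat*}
  At $u=1$ we have $E_+=f$ and $E_-+eC=e-f$. So the last equation is
  $(u-f)C=z(E_--e+f)$. Eliminating $C$ and $E$ from the first equation
  gives
  $$
  (E_+-1)\bigl(f(yu-1)-zuE_-\bigr)=zu(u-f)(E_++E_-).
  $$
  Put $Y=yE_-$. The equation for $E_-$ says that $uE_+=f+(u-1)Y/z$.
  Substituting, and cancelling a factor $u-1$, we obtain
  $$
  zuY^2+(zu^2-cfu+yf)Y+yzf(u-f)=0.
  $$
  Lemma~\ref{lem:quad} applies with $u_0=1$. The discriminant in $Y$ is
  $$
  (zu^2-cfu+yf)^2-4yz^2fu(u-f)=\frac{f^2}{z^2}\,\Delta_f(zu/f),
  $$
  and the claim follows.
\end{proof}

\subsection*{The pattern 4213}

Let $\pi\in\F(4213)$, and assign letters to the free sites as in
Lemma~\ref{lem:4213}. By Lemma~\ref{lem:F} every $\sA$ is open, except
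possibly the first site of $\gamma$. We omit that site if it is not
open. Encode a block $\sA^r\sD$ as $(r,\delta)$, where $\delta=1$ if its
$\sD$ is open and $\delta=0$ otherwise. The label of $\pi$ is the list
$(r_1,\delta_1)\cdots(r_k,\delta_k)$ of its blocks, and the root has
label $(1,1)$.

By Lemmas~\ref{lem:F} and~\ref{lem:4213}, an insertion in the $i$-th
block keeps all later blocks and replaces the first $i$ blocks as
follows:
$$
\begin{array}{l|ll}
  &\text{$j$-th }\sA,\ 1\le j\le r_i\quad&\sD,\ \text{if }\delta_i=1\\ \hline
  i=1&(j,0)(r_1-j,\delta_1)&(r_1+1,1)\\
  i\ge2&(j+\delta_{i-1},1)(r_i-j,\delta_i)&(r_i+1+\delta_{i-1},1)
\end{array}
$$

\begin{proposition}\label{prop:4213}
  If $f=F_{4213}$, then $\Delta_f$ has a multiple root.
\end{proposition}
\begin{proof}
  For $\varepsilon,\delta\in\{0,1\}$, define series by
  \begin{align*}
    T_\delta(r)&=1+z\sum_{j=1}^rT_0(j)h_{0\delta}(r-j)+z\delta\,T_1(r+1)
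    &&(r\ge1),\\
    h_{\varepsilon\delta}(r)&=1+z\sum_{j=1}^rT_1(j+\varepsilon)h_{1\delta}(r-j)
    +z\delta\,T_1(r+1+\varepsilon)&&(r\ge0).
  \end{align*}
  In each rule the last new block has second coordinate $\delta_i$. The
  telescoping argument of Lemma~\ref{lem:product} therefore gives
  $$
  \Phi\bigl((r_1,\delta_1)\cdots(r_k,\delta_k)\bigr)
  =T_{\delta_1}(r_1)\prod_{i=2}^kh_{\delta_{i-1}\delta_i}(r_i).
  $$
  In particular, $e=T_1(1)$. Let
  $$
  Y=z\sum_{r\ge1}T_1(r)u^{r-1},\qquad
  \Theta=\sum_{r\ge1}T_0(r)u^r,\qquad
  H_{\varepsilon\delta}=\sum_{r\ge0}h_{\varepsilon\delta}(r)u^r,
  $$
  and put $W=f-Y$, $Z_0=uY$ and $Z_1=1-W$. The recurrences become
  \begin{gather*}
    H_{\varepsilon\delta}=\frac1{1-u}+Z_\varepsilon\Bigl(H_{1\delta}+\frac\delta u\Bigr),\\
    \Theta=\frac u{1-u}+z\Theta H_{00},\qquad
    \frac{uY}z=\frac u{1-u}+z\Theta H_{01}+Z_1.
  \end{gather*}
  The first line gives
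  $$
  H_{10}=1+uH_{11}=\frac1{(1-u)W},\qquad
  H_{00}=\frac{W+uY}{(1-u)W},\qquad
  H_{01}=\frac f{(1-u)W}.
  $$
  Hence $\Theta=uW/M$, where $M=y(1-u)W-zuf$, and
  $z\Theta H_{01}=yW/M-1/(1-u)$. The remaining equation is then
  $(uY+zW)M=yzW$, that is,
  $$
  \bigl(uf+(z-u)W\bigr)\bigl(y(1-u)W-zuf\bigr)=yzW.
  $$
  As $W=1$ at $z=0$, Lemma~\ref{lem:quad} applies to $W$ with $u_0=0$.
  Put $\alpha=yfu(1-u)$ and $\beta=zfu(z-u)$, so that
  $\alpha+\beta=fu(c-u)$. The discriminant in $W$ is
  $$
  (\alpha-\beta-yz)^2+4\alpha\beta=(\alpha+\beta-yz)^2+4yz\beta=\Delta_f(u),
  $$
  and the claim follows.
\end{proof}

\section{The pattern 3214}\label{sec:3214}

Let $\pi\in\G(3214)$, and let $\gamma$ be its longest prefix avoiding
$321$. The free sites are the sites of $\gamma$. Assign $\sD$ to the last
site of $\gamma$ and to the descents inside $\gamma$, and assign $\sA$ to
the other sites of $\gamma$.

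Insert $n+1$ at an open site $s$. Any new $321$ begins with $n+1$. So
the letter of $s$ is replaced with $\sA\sD$, and all sites beyond the
next $\sD$, if there is one, stop being free. By Lemma~\ref{lem:G}, a
forward insertion also closes the site before $n$, which is the $\sA$
created in the previous step. By induction, every $\sD$ is open, and the
open sites spell
$$
w\,\sA\sD\,\sA^q\sD\quad(q\ge0)\qquad\text{or}\qquad w\,\sA\sD,
$$
where the factor $\sA\sD$ after $w$ consists of the two sites next to
the maximum. We assign the label $(w,q)$, with $q=-1$ in the second
case. The root has label $(\emptyset,-1)$.

Each letter $x$ of a word $w$ determines a factorization
$w=w_1\,x\,\sA^r\,w_2$, where $w_2$ is empty or begins with $\sD$. Write
$w/x$ for the label $(w_1,r)$. The children of $(w,q)$ are then:
\begin{itemize}
\item $(w\sA)/x$, for each letter $x$ of $w\sA$, by backward insertions;
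\item $(w,q)$, by insertion directly after the maximum;
\item $(w\sD\sA^i,\,q-1-i)$, for $0\le i\le q$, by the other forward
  insertions.
\end{itemize}
We use this rule to define $\Phi(w,q)$ for every word $w$ and every
$q\ge-1$.

\begin{example}
  The permutation $21$ spells $\sA\sD\sD$ and has label $(\emptyset,0)$.
  Its children $321$, $231$ and $213$ have labels $(\emptyset,0)$,
  $(\emptyset,0)$ and $(\sD,-1)$.
\end{example}

Here we split $\Phi$ into two terms, only one of which is a product.
Define
\begin{gather*}
  G(w)=1+z\sum_{x\text{ in }w}\Phi(w/x),\\
  K(w)=G(w)+z\Phi(w,-1),\qquad N(w)=G(w\sA)-G(w).
\end{gather*}

\begin{lemma}\label{lem:3214}
  Let $\kappa_{-1}=1$, and define series $\kappa_q$ and $\nu_q$, for
  $q\ge0$, by
  \begin{equation}\label{eq:kappa}
    y(\kappa_q-1)=z\sum_{i=0}^q(\nu_i+\kappa_i\kappa_{q-1-i}),\qquad
    \kappa_{q+1}-\kappa_q=\nu_q+\frac zy\,\nu_{q+1}.
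  \end{equation}
  Then $\Phi(w,q)=N(w)+\kappa_qK(w)$ for all $w$ and all $q\ge-1$.
\end{lemma}
\begin{proof}
  Equations~\eqref{eq:kappa} determine the series one power of $z$ at a
  time. Put $S(w,q)=\sum_{i=0}^q\Phi(w\sD\sA^i,q-1-i)$.
  By~\eqref{eq:desc},
  \begin{equation}\label{eq:phi}
    y\Phi(w,q)=G(w\sA)+zS(w,q).
  \end{equation}
  The case $q=-1$ gives $y\Phi(w,-1)=G(w\sA)$. Consequently
  \begin{equation}\label{eq:KN}
    \Phi(w,-1)=N(w)+K(w),\qquad K(w\sA)-K(w)=N(w)+\frac zy\,N(w\sA).
  \end{equation}
  Now let $q\ge0$. In the word $w\sD\sA^q$, the letters of $w$ give the
  same labels as they do in $w$. The next letter gives $(w,q)$, and the
  last $q$ letters give the terms of $S(w,q)$ with $i<q$. Adding the
  term $z\Phi(w\sD\sA^q,-1)$ and using~\eqref{eq:phi}, we get
  $$
  K(w\sD\sA^q)=G(w)+z\Phi(w,q)+zS(w,q)=\Phi(w,q)-N(w).
  $$
  Thus $\Phi(w,q)=N(w)+K_q(w)$, where $K_{-1}(w)=K(w)$ and
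  $K_q(w)=K(w\sD\sA^q)$ for $q\ge0$. Equation~\eqref{eq:phi} becomes
  \begin{equation}\label{eq:K}
    y\bigl(K_q(w)-K(w)\bigr)
    =z\sum_{i=0}^q\bigl(N(w\sD\sA^i)+K_{q-1-i}(w\sD\sA^i)\bigr).
  \end{equation}

  We prove by induction on $m$ that, for all $w$ and all $q\ge0$,
  $$
  K_q(w)\equiv\kappa_qK(w)\quad\text{and}\quad
  N(w\sD\sA^q)\equiv\nu_qK(w)\pmod{z^m}.
  $$
  The case $m=0$ is trivial. If both congruences hold modulo $z^m$, then
  the $i$-th summand in~\eqref{eq:K} is congruent to
  $(\nu_i+\kappa_i\kappa_{q-1-i})K(w)$ modulo $z^m$. So the first
  congruence holds modulo $z^{m+1}$. The second then follows modulo
  $z^{m+1}$ from the second equation in~\eqref{eq:KN}, applied to the
  word $w\sD\sA^q$.
\end{proof}

\begin{proposition}\label{prop:3214}
  If $f=F_{3214}$, then $\Delta_f$ has a multiple root.
\end{proposition}
\begin{proof}
  We first relate $\kappa_0$ to $f$. We have $G(\emptyset)=1$,
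  $K(\emptyset)=f$ and $N(\emptyset)=ye-1$. On the other hand,
  $$
  N(\emptyset)=G(\sA)-1=z\Phi(\emptyset,0)=z\bigl(N(\emptyset)+\kappa_0f\bigr).
  $$
  Hence $y(ye-1)=z\kappa_0f$, which is equivalent to
  $z^2\kappa_0=y^2-y/f$.

  Let $k=\sum_{q\ge0}\kappa_qu^q$, $\nu=\sum_{q\ge0}\nu_qu^q$ and
  $X=1+uk$. The first equation in~\eqref{eq:kappa}, with $q=0$, gives
  $y\kappa_0-z\nu_0=y+z\kappa_0$. The two recurrences therefore become
  \begin{align*}
    y(1-u)k-y&=z\nu+z(1-u)kX,\\
    (yu+z)\nu&=y(1-u)k-y-z\kappa_0.
  \end{align*}
  Eliminating $\nu$ and $\kappa_0$, we find
  $(1-u)X\bigl(y^2-z(yu+z)k\bigr)=y/f$. Multiply by $fu$ to obtain
  $$
  (1-u)(\alpha u+\beta)=yu,\qquad\text{where}\quad
  \alpha=yfX(1-zX),\quad\beta=z^2fX(1-X).
  $$
  Lemma~\ref{lem:quad} applies to $X$ with $u_0=0$. This time we take the
  discriminant in $u$. Since $\alpha+\beta=fX(c-zX)$, it is
  $$
  (\alpha-\beta-y)^2+4\alpha\beta=(\alpha+\beta-y)^2+4y\beta
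  =z^{-2}\Delta_f(zX),
  $$
  and the claim follows.
\end{proof}

Lemma~\ref{lem:quartic} and Propositions~\ref{prop:4132},
\ref{prop:4213} and~\ref{prop:3214} together prove the second
conjecture.

\begin{theorem}\label{thm:second}
  The patterns $3214$, $4132$ and $4213$ are Wilf equivalent on Fishburn
  permutations. Their generating function
  $$
  f=1+z+2z^2+5z^3+14z^4+43z^5+143z^6+508z^7+1904z^8+\cdots
  $$
  is the unique power series with constant term $1$ such that
  $$
  (1-z+z^2)^3f^3=\bigl((1+3z-6z^2+z^3)f-4z(1-z)\bigr)^2.
  $$
\end{theorem}

\section{Wilf classes and growth}\label{sec:growth}

Gil and Weiner~\cite{GW} proved that $|\F_n(\sigma)|$ is the $n$-th
Catalan number when $\sigma$ is one of
$$
1234,\ 1243,\ 1324,\ 1423,\ 2134,\ 2143,\ 3124,\ 3142.
$$
They also computed the following values.
$$
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccc}
  \sigma&1342&1432&2314&2341&3412&3421&4123&4231&4312&4321\\ \hline
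  |\F_8(\sigma)|&2950&1796&3601&3910&3764&4076&1535&3765&1905&2713
\end{array}
$$
These ten numbers, the Catalan number $1430$, and the values $3745$ and
$1904$ from Theorems~\ref{thm:first} and~\ref{thm:second} are all
distinct.

\begin{corollary}
  On Fishburn permutations, the patterns of length four form exactly $13$
  Wilf classes: the Catalan class of eight patterns, the classes
  $\{2413,2431,3241\}$ and $\{3214,4132,4213\}$, and ten singletons.
\end{corollary}

\begin{theorem}\label{thm:growth}
  Let $\mu=2+2\sqrt3\cos(\pi/18)\approx5.4115$, let $\rho=1/\mu$, and let
  $\omega=(2-2\rho-\rho^2)/(3-3\rho)$. As $n\to\infty$,
  $$
  |\F_n(2413)|\sim\frac{25\sqrt5}{162\sqrt\pi}\Bigl(\frac{32}5\Bigr)^nn^{-5/2},
  \qquad
  |\F_n(3214)|\sim\frac{2\,\omega^{3/2}}{\sqrt{3\pi}}\,\mu^nn^{-5/2}.
  $$
\end{theorem}
\begin{proof}
  We use two standard facts~\cite[Chapters VI and VII]{FS}. First, a
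  power series root of a polynomial continues analytically along each
  ray from the origin, as long as the ray meets no further zero of the
  leading coefficient or of the discriminant. Second, suppose that $f$
  is analytic in the unit disc slit along $[r,1)$, and that
  $f=f_0+f_1\delta+f_{3/2}\delta^{3/2}+O(\delta^2)$ near $r$, where
  $\delta=1-z/r$ and $f_{3/2}\ne0$. Then
  $$
  [z^n]f\sim\frac{3f_{3/2}}{4\sqrt\pi}\,r^{-n}n^{-5/2}.
  $$

  By~\eqref{eq:theta}, $\theta$ is a root of a monic cubic over $\Q[z]$,
  and
  $$
  \frac{dz}{d\theta}=\frac{(1+\theta)^2(1-2\theta)}{(1+2\theta)^3}.
  $$
  So this cubic has a multiple root only when $z=5/32$ or $z=1$. As $z$
  increases from $0$ to $5/32$, the series $\theta$ increases to $1/2$.
  With $\eta=1/2-\theta$ and $\delta=1-32z/5$ we have
  $\delta=\frac95\eta^2+2\eta^3+O(\eta^4)$. Therefore
  $$
  F_{2413}=\frac54-\eta^2
  =\frac54-\frac59\,\delta+\frac{50\sqrt5}{243}\,\delta^{3/2}+O(\delta^2),
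  $$
  which gives the first estimate.

  For $f=F_{3214}$, put $d=1-6z+3z^2+z^3$. Then
  $$
  b-d=9yz,\qquad b^3-d^3=27yzc^3.
  $$
  As a cubic in $f$, Equation~\eqref{eq:cubic} has leading coefficient
  $c^3$ and discriminant $256(yzcd)^3$. The zeros of $yc$ have modulus
  $1$. The polynomial $d$ has one zero in each of $(-\infty,-1)$, $(0,1)$
  and $(1,\infty)$. The middle one is $\rho$, since $\mu-2$ is the
  largest root of $x^3-9x-9$. Thus $f$ is analytic in the unit disc slit
  along $[\rho,1)$.

  For $0<z<\rho$ we have $0<d<b$. The function $\psi=4yz/(bf)$ satisfies
  $$
  \psi(1-\psi)^2=\frac4{27}\Bigl(1-\frac{d^3}{b^3}\Bigr),
  $$
  and it tends to $0$ with $z$. By continuity it is the smallest of the
  three real roots, so it tends to $1/3$ from below as $z\to\rho$.
  Writing $\psi=1/3-\eta$, we get $\eta^2(1+\eta)=\frac4{27}(d/b)^3$.
  With $\delta=1-z/\rho$, we also have $b(\rho)=9\rho(1-\rho)$ and
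  $d/b=\omega\delta+O(\delta^2)$. Hence, for some constant $f_1$,
  $$
  f=\frac{12yz}{b(1-3\eta)}
  =\frac43+f_1\delta+\frac8{3\sqrt3}\,(\omega\delta)^{3/2}+O(\delta^2).
  $$
  The second estimate follows.
\end{proof}

\section{Final remarks}\label{sec:final}

The six patterns considered here lead to five succession rules but only
two generating functions. The equivalence of $2413$ and $2431$ is
bijective, because Lemmas~\ref{lem:2413} and~\ref{lem:2431} match the
two trees node by node. Our proofs of the other equivalences are
algebraic, and the trees need not be isomorphic. For instance, the five
permutations of length three have $5,10,10,10,17$ descendants of length
five in the tree of $\F(2413)$, but $5,10,10,11,16$ in that of
$\G(4213)$. Is there a direct bijection between $\F_n(2413)$ and
$\F_n(3241)$? For the second class, is there a combinatorial reason why
three different equations lead to the same quartic~\eqref{eq:quartic}?

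A direct sum of permutations is Fishburn if and only if each summand is.
So, when $\sigma$ is sum indecomposable, the series $1-1/F_\sigma$
counts the sum indecomposable members of $\F(\sigma)$. The equivalences
among $2413$, $2431$ and $3241$, and the one between $4132$ and $4213$,
therefore hold for indecomposable Fishburn permutations too.

Finally, the factor $n^{-5/2}$ in Theorem~\ref{thm:growth} is typical of
rooted planar maps, and B\'ona's enumeration of the unrestricted
$1342$-avoiding permutations~\cite{Bo} does pass through trees that
encode maps. We leave open the problem of finding families of planar
maps counted by the two series in this paper.

\end{document}
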